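\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oO}{\overline\Omega}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Continuity in the planar Beckmann and Least Gradient Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the optimal flow of the Beckmann problem in a bounded convex planar domain, with continuous sources in the domain and on its boundary. We prove that the flow and the transport density are continuous outside at most countably many transport rays, and that they have one-sided limits along these rays. The same holds for Monge's monotone optimal map between positive continuous densities, and for the gradient of the solution of the least gradient problem with a drift. Jumps do occur, and they can persist under all small perturbations of the data. In particular, there are positive polynomial densities on a disc with a discontinuous transport density and no continuous optimal map. For interior sources we give a necessary and sufficient condition for the sign of the source to exclude jumps.
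\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^2$ be open, bounded and convex. This paper concerns the regularity of solutions of the least gradient problem with a drift $F$,
\begin{equation}\label{LGP}
\min\Big\{\int_\Omega|Du+F|\,:\,u\in BV(\Omega),\ u|_{\partial\Omega}=g\Big\},
\end{equation}
where the boundary values are taken in the trace sense. For $F=0$ this is the usual least gradient problem \cite{SWZ}. For $F(x,y)=(-y,x)$ it is the Plateau problem for graphs in the first Heisenberg group. Rotating $Du+F$ through a right angle leads to the Beckmann problem
\begin{equation}\label{B}
\min\big\{|v|(\oO)\,:\,v\in\mathcal M(\oO,\R^2),\ \nabla\cdot v=\mu\ \text{ in }\R^2\big\},\qquad
\mu=f\,\cL^2\res\Omega+h\,\cH^1\res\partial\Omega .
\end{equation}
For $F=0$ this correspondence comes from \cite{GRS}; see also \cite{DS,DG}. Dweik, Rybka and Sabra \cite{DRS} used it to solve the least gradient problem in domains that are not strictly convex, and they showed that their solutions are continuous. We ask about the continuity of the gradient, that is, of the optimal flow $v$.

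This question is older than the correspondence. If $h=0$ and $f=\rho_0-\rho_1$, then $\sigma=|v|$ is the transport density in Monge's problem of moving $\rho_0$ to $\rho_1$ with the Euclidean distance as cost. That problem has a distinguished optimal map $T$, which is monotone along each transport ray; see \cite{EG,CFM,TW,Amb,FM} for existence and uniqueness. Whether $\sigma$ and $T$ are continuous when the densities are continuous, or even smooth and positive on a convex domain, is a basic question of the theory; see \cite{San,LSW1,CI,Dw}. To our knowledge it has remained open even in the plane. We answer it and describe the discontinuities that are possible.

Our first main result is Theorem \ref{main}. For all continuous $f$ and $h$, and for a class of piecewise continuous ones, $v$ is continuous in $\Omega$ outside at most countably many transport rays. Along each ray it has a limit from either side, and locally only finitely many rays carry jumps above a given size. Nothing is assumed about the signs or the supports of the data. Consequently, for $C^1$ data, the gradient of a solution of \eqref{LGP} is continuous outside countably many segments (Theorem \ref{thmLGP}). So is the map $T$ between positive continuous densities (Theorem \ref{thmMonge}).

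Our second main result is that the jumps cannot be removed from these statements. With $h=0$, they occur for a nonempty open set of $f$ in the uniform norm (Proposition \ref{stable}). Hence the answer to the question above is negative, even for a polynomial density and a constant one. For such a pair no optimal map at all is continuous (Corollary \ref{poly}). Theorem \ref{iff} identifies the cause. Prescribing the sets $\{f>0\}$ and $\{f<0\}$ forces continuity if and only if there is no line along which $f$ takes the signs $+,-,+,-$ in this order.

We now compare this with earlier work. Integrability of $\sigma$ is well understood; see \cite{DP,DEP} for interior sources and \cite{DS} for boundary sources. The closest result to ours is due to Fragal\`a, Gelli and Pratelli \cite{FGP}. They proved continuity of an optimal map and of the transport density in the plane, for continuous densities that are positive inside two disjoint compact convex supports. They also gave examples on the role of these hypotheses. Li, Santambrogio and Wang \cite{LSW2} proved another planar continuity theorem under structural conditions on the domains and the densities. In the negative direction, $T$ need not be Lipschitz for smooth positive densities \cite{LSW1}, it need not inherit H\"older regularity from the data \cite{CI}, and $\sigma$ need not inherit Sobolev or $BV$ regularity \cite{Dw}. In the Heisenberg group, minimizers of \eqref{LGP} are Lipschitz under suitable assumptions on the domain and the data \cite{CHY,PSTV}, and they need not be $C^1$ \cite{PSTV}. We do not treat non-convex domains, and we obtain no modulus of continuity.

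The proofs start from the known description of $\sigma$ by an ordinary differential equation along almost every ray \cite{EG,CFM,TW,FM}. The difficulty is that the length of a ray is only upper semicontinuous. The neighbours of a ray may be much shorter than the ray itself, and then they solve the equation with different end conditions. The new ingredient is a filling principle (Corollary \ref{fill}). It says that the region between two close rays is entirely covered by long rays, provided that the limiting equation has a suitable positive solution. Otherwise the rays entering the region at one end and those leaving it at the other would together need more area than is available.

Section \ref{s2} collects the facts on \eqref{B} and on transport rays that we need. Section \ref{s3} contains the filling principle and the structure theorem. Section \ref{s4} deals with Monge's problem and with the existence of jumps.

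\medskip
\paragraph{\bf Notation}
Points of the plane are written $z=(x,y)$, and a real number $x$ is identified with the point $(x,0)$. We put $\xi^\perp=(\xi_2,-\xi_1)$. The outer unit normal of $\Omega$ is $\nu$, and $\tau=(-\nu_2,\nu_1)$. We also write $\nu$ for a unit normal of a segment. The area of a set $E$ is $|E|$. The precise representative of a locally integrable function is the limit of its means over shrinking discs.

\section{Preliminaries on the Beckmann problem and transport rays}\label{s2}
We work with the following data.

\begin{definition}
The measure $\mu$ in \eqref{B} is \emph{admissible} if $\mu(\oO)=0$, the functions $f$ and $h$ are bounded and Borel, and:
\begin{enumerate}
\item $h$ has one-sided limits at every point of $\partial\Omega$;
\item for every open half-plane $H$, the limit of $f(z)$ as $z\to z_0$, $z\in H$, exists for $\cH^1$-a.e. $z_0\in\partial H\cap\Omega$.
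\end{enumerate}
\end{definition}

Condition (2) holds for continuous $f$. It also holds for $f=\rho_01_{K_0}-\rho_11_{K_1}$ with $\rho_i$ continuous and $K_i$ convex. By convexity $\nu$ has one-sided limits too, so $h$ and $\nu$ are continuous outside a countable set.

We use the following facts from \cite[Chapters 3 and 4]{San}, in particular Theorem 4.13 there. The value of \eqref{B} equals
\[
\min_\gamma\int|z-w|\,d\gamma(z,w)=\max_\phi\Big(-\int\phi\,d\mu\Big),
\]
where $\gamma$ ranges over transport plans from $\mu^+$ to $\mu^-$ and $\phi$ over $1$-Lipschitz functions on $\oO$. A maximizer $\phi$ is called a \emph{potential}. A plan is optimal if and only if
\begin{equation}\label{slope}
\phi(w)-\phi(z)=|w-z|
\end{equation}
for $\gamma$-a.e. $(z,w)$. The same criterion applies to plans between any two nonnegative measures with difference $\mu$. The minimizers of \eqref{B} are exactly the measures
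\begin{equation}\label{vgamma}
v=\int\frac{w-z}{|w-z|}\,\cH^1\res[z,w]\;d\gamma(z,w),\qquad\text{with}\quad \sigma:=|v|=\int\cH^1\res[z,w]\;d\gamma(z,w),
\end{equation}
for optimal $\gamma$. Finally, if $\mu_k^\pm\rightharpoonup\mu^\pm$, then along a subsequence optimal plans converge weakly to an optimal plan, and normalized potentials converge uniformly to a potential \cite[Lemma 2.4]{DRS}.

The drift does not affect the usual argument for the equivalence of the two problems.

\begin{proposition}\label{equiv}
Let $F\in C^1(\oO,\R^2)$ and $g\in C^1(\R^2)$. Put $f=\partial_xF_2-\partial_yF_1$ and $h=-(\nabla g+F)\cdot\tau$. Then $\mu$ is admissible, and $u\mapsto(Du+F)^\perp$ is a bijection from the solutions of \eqref{LGP} onto the minimizers of \eqref{B} with $|v|(\partial\Omega)=0$.
\end{proposition}
\begin{proof}
The field $v_0=(\nabla g+F)^\perp1_\Omega$ has divergence $\mu$, so $\mu(\oO)=0$ and $\mu$ is admissible. The competitors in \eqref{B} are the measures $v=v_0+(DU)^\perp$, where $U\in BV(\R^2)$ vanishes outside $\oO$. With $u=g+U$,
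\[
|v|(\Omega)=\int_\Omega|Du+F|,\qquad |v|(\partial\Omega)=\int_{\partial\Omega}|u-g|\,d\cH^1 .
\]
For every $\eps>0$ there is a function in $W^{1,1}(\Omega)$ with trace $g-u$ whose gradient has $L^1$ norm at most $\int_{\partial\Omega}|u-g|\,d\cH^1+\eps$; see \cite[Lemma 5.5]{Anz}. Adding it to $u$ shows that the two infima agree, and the claim follows.
\end{proof}

Fix an admissible $\mu$ and a potential $\phi$. A \emph{ray} is a maximal nondegenerate oriented segment $R=[z,w]\subset\oO$ satisfying \eqref{slope}. Its unit direction is $e_R$, and its points other than the two ends are called \emph{interior}. If $R$ meets $\Omega$, all its interior points lie in $\Omega$. The triangle inequality and a passage to the limit in \eqref{slope} give the following.

\begin{itemize}
\item[(R1)] An interior point of a ray lies on no other ray. No point is both the initial point of a ray and the terminal point of a ray.
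\item[(R2)] If $\phi_k\to\phi$ uniformly and rays of $\phi_k$ converge to a nondegenerate segment, then this segment lies in a ray of $\phi$ with the same direction.
\end{itemize}

For $h=0$ the next statement is the planar case of the change of variables in \cite{CFM,TW,FM}. We include the argument in order to account for the boundary terms.

\begin{proposition}\label{dis}
There are a $\sigma$-finite measure $m$ on the set of rays meeting $\Omega$ and a family of rays of full measure, called \emph{regular}, with the following properties. Each regular ray $R$ carries an affine function $J_R$, positive at interior points, and a Lipschitz function $\Phi_R\ge0$, called its \emph{flux}.
\begin{enumerate}
\item On the union of the rays, $\cL^2=\int J_R\,\cH^1\res R\;dm(R)$. On the set of points $p$ at which these rays end on $\partial\Omega$, we have $|e_R\cdot\nu|\,\cH^1=\int\sum_pJ_R(p)\delta_p\,dm(R)$. The latter formula also holds for the interior points at which rays cross a given segment transversally.
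\item Along $R$ we have $\Phi_R'=fJ_R$. At an end $p$ of $R$, the flux vanishes if $p\in\Omega$ or $J_R(p)=0$. Otherwise $h$ and $\nu$ are continuous at $p$, and
\[
\Phi_R(p)=-\frac{h(p)J_R(p)}{e_R\cdot\nu(p)} .
\]
\item In $\Omega$, every minimizer of \eqref{B} is absolutely continuous. Its density is $(\Phi_R/J_R)e_R$ at interior points of regular rays and zero elsewhere. Almost every point where $f\ne0$ is an interior point of a regular ray.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1.} The rays meeting $\Omega$ split into countably many Borel families of the following form. In suitable coordinates, the family consists of graphs
\[
y=\eta+s(\eta)x,\qquad a(\eta)\le x\le b(\eta),\qquad \eta\in A,
\]
where $|s|\le1$, $a<-\delta<0<\delta<b$, and the points $(0,\eta)$ stay in a compact subset of $\Omega$. By (R1), $s$ is Lipschitz and $(x,\eta)\mapsto(x,\eta+s(\eta)x)$ is injective for $a<x<b$. For each rational $x$, the function $\eta+s(\eta)x$ is increasing on $\{\eta:a<x<b\}$. So, for a.e. $\eta$, the Jacobian $1+s'(\eta)x$ is nonnegative on $(a,b)$, and therefore positive there.

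Put $dm=d\eta$ and $J_R=(1+s'x)/\sqrt{1+s^2}$. The area formula gives the first assertion of (1). In particular, the ends of rays form a Lebesgue null set.

Let $p(\eta)$ be the point where the ray ends on $\partial\Omega$, or crosses the given segment. After a further countable splitting, $p$ is Lipschitz. Differentiating $p_2=\eta+sp_1$ gives $p_2'-sp_1'=1+s'p_1$, that is, $|p'|\,|e_R\cdot\nu|=J_R(p)$. For a.e. $\eta$ such that $p(\eta)$ is one of the countably many discontinuities of $h$ or $\nu$, we have $p'=0$ and hence $J_R(p)=0$.

The rest of (1) follows from the area formula, because $\cH^1$-a.e. $p\in\partial\Omega$ lies on at most one ray. To see this, suppose that $\partial\Omega$ has a tangent at $p$ and that $\partial_\tau\phi(p)$ exists. If $[p,q]$ is a ray with direction $e$, then $\phi+|\cdot-q|$ is minimal at $p$. Thus $e\cdot\tau=\partial_\tau\phi(p)$, which determines $e$ since $e\cdot\nu\le0$. Terminal points are treated in the same way, and (R1) covers the remaining cases.

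\emph{Step 2.} Let $\gamma$ be optimal. Since $\mu^+\perp\mu^-$, it does not charge the diagonal. Together with Step 1, this shows that $|\mu|$-a.e. point lies on exactly one ray. On the rays meeting $\Omega$ we have $\mu=\int\mu_R\,dm$, where
\[
\mu_R=fJ_R\,\cH^1\res R+\sum_{p\in R\cap\partial\Omega,\ J_R(p)>0}\frac{h(p)J_R(p)}{|e_R\cdot\nu(p)|}\,\delta_p .
\]
The plan moves mass only within rays, so $\mu_R(R)=0$ for $m$-a.e. $R$. For an interior point $z$ of $R=[p,q]$ put $\Phi_R(z)=\mu_R([p,z])$, and extend $\Phi_R$ continuously to the ends. This gives (2).

Let $\xi$ be a bounded Borel function vanishing outside $\Omega$, and put $\Xi(z)=\int_{[z,q]}\xi\,d\cH^1$ on each ray. By \eqref{vgamma} and Fubini's theorem,
\[
\int\xi\,d\sigma=\int\big(\Xi(z)-\Xi(w)\big)\,d\gamma=\int\Xi\,d\mu=\iint_R\xi\,\Phi_R\,d\cH^1\,dm .
\]
Hence $\Phi_R\ge0$ for a.e. $R$, and (3) follows from (1).
\end{proof}

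In particular, the restriction of the optimal flow to $\Omega$ is unique. From now on $v$ and $\sigma$ also denote the densities in $\Omega$.

\begin{lemma}\label{bound}
Let $z$ be an interior point of a regular ray $R$, and let $p$ be an end of $R$ nearest to $z$. Then
\[
\frac{\Phi_R(z)}{J_R(z)}\le2\Big(\sup|f|+\frac{\sup|h|}{\dist(z,\partial\Omega)}\Big)|z-p| .
\]
\end{lemma}
\begin{proof}
The affine function $J_R$ is nonnegative on $[p,2z-p]$, so $J_R\le2J_R(z)$ there. If $p\in\partial\Omega$, convexity gives $|e_R\cdot\nu(p)|\ge\dist(z,\partial\Omega)/|z-p|$. Now integrate $\Phi_R'=fJ_R$ from $p$ to $z$.
\end{proof}

\section{The structure of the optimal flow}\label{s3}

\subsection{Profiles and cohesive intervals}
We study the rays close to a given ray $R_0$ of $\phi$ that meets $\Omega$. We choose coordinates so that $R_0$ lies on the $x$-axis and points to the right. Two situations are treated together. The second is needed only in Section \ref{s4}.

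\smallskip
$\bullet$ \textbf{Situation (I).} The admissible datum and its potential are fixed, and we write $f_k=f$, $\phi_k=\phi$. The set $H$ is the open upper half-plane, and $f_0(x)$ is the limit of $f$ at $x$ from $H$. If $x\in R_0\cap\partial\Omega$, then $\lambda(x)$ is the limit of $-h/\nu_1$ at $x$ along $\partial\Omega\cap H$.

\smallskip
$\bullet$ \textbf{Situation (II).} There are no boundary sources. Functions $f_k\in C(\oO)$ of zero mean converge uniformly to $f$, and their potentials $\phi_k$ converge uniformly to $\phi$. Here $H=\R^2$ and $f_0(x)=f(x,0)$.

\smallskip
Rays considered at stage $k$ are always rays of $\phi_k$. In both situations $|f_k|\le M$ for some $M>0$, and for a.e. $x\in R_0$,
\begin{equation}\label{fconv}
f_k(z_k)\to f_0(x)\qquad\text{whenever } z_k\in H,\ z_k\to x .
\end{equation}

A \emph{profile} on $[a,b]\subset R_0$ is a pair $(\Phi,J)$, where $J$ is affine and positive on $(a,b)$, $\Phi\ge0$ is Lipschitz, and $\Phi'=f_0J$. Its \emph{cells} are the components of $\{x\in(a,b):\Phi(x)>0\}$. As in Lemma \ref{bound}, $\Phi/J$ tends to zero at any end of a cell at which $\Phi$ vanishes. Any two profiles satisfy, inside their common interval,
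\begin{equation}\label{cmp}
\Big(\Phi_2-\Phi_1\frac{J_2}{J_1}\Big)'=-\Phi_1\Big(\frac{J_2}{J_1}\Big)'=-\Phi_1\,\frac{J_2'J_1-J_2J_1'}{J_1^2}.
\end{equation}
The last numerator is constant, so the function differentiated on the left is monotone.

Suppose that regular rays $R_k$ with midpoints in $H$ converge to a nondegenerate segment $[a,b]\subset R_0$. They lie in $H$ over compact subsets of $(a,b)$ for large $k$, because in Situation (I) they cannot cross $R_0$. Divide $\Phi_{R_k}$ and $J_{R_k}$ by the value of $J_{R_k}$ at the midpoint. By Lemma \ref{bound}, \eqref{fconv} and dominated convergence, a subsequence converges to a profile on $[a,b]$. We call it a \emph{limit profile}.

By Proposition \ref{dis}(2), $\Phi(a)=0$ if there are no boundary sources or if the rays $R_k$ start in $\Omega$. In Situation (I),
\begin{equation}\label{end}
\Phi(a)=\lambda(a)J(a)\qquad\text{if the rays $R_k$ start on $\partial\Omega$.}
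\end{equation}
Indeed, their initial points then lie in $\overline H$, since otherwise $R_k$ would cross $R_0$. The same statements hold at $b$.

\begin{definition}
An interval $[\alpha,\beta]\subset R_0$ is \emph{cohesive} if it carries a profile $(\Phi^*,J^*)$ with $J^*>0$ on $[\alpha,\beta]$ and $\Phi^*>0$ on $(\alpha,\beta)$, such that each end satisfies one of two conditions. At $\alpha$ these are:
\begin{itemize}
\item[(C1)] $\alpha$ is an interior point of $R_0$, $\Phi^*(\alpha)=0$, and $f$ has a positive limit at $\alpha$ from $H$. Moreover, for each $k$, $\cH^1$-a.e. point of $\Omega\cap\{x=\alpha\}$ where $f_k\neq0$ is an interior point of a regular ray.
\item[(C2)] We are in Situation (I), $\alpha\in\partial\Omega$, and $0<\Phi^*(\alpha)<\lambda(\alpha)J^*(\alpha)$.
\end{itemize}
At $\beta$ the conditions are the same, except that the limit in (C1) is negative.
\end{definition}

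\begin{lemma}\label{coh}
Let $I$ be a cell of a profile $(\Phi,J)$. Assume that this is a limit profile, or that $\Phi$ vanishes at both ends of $I$. Then every compact subset of $I$ lies in the interior of a cohesive interval $[\alpha,\beta]\subset\overline I$. This interval contains exactly those ends of $I$ at which $\Phi>0$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of $x\in I$ where one of the following fails: $f$ has a nonzero limit at $x$ from $H$; $\Phi'(x)=f_0(x)J(x)$; the vertical line through $x$ has the last property in (C1). By Proposition \ref{dis}(3) and Fubini's theorem, the last property holds for a.e. $x$. So $\Phi'=0$ a.e. on $Z$, and $\Phi(Z)$ is a null set.

Take a compact interval $K\subset\overline I$ that contains the given compact set and exactly those ends of $I$ where $\Phi>0$. Choose $\eta\notin\Phi(Z)$ with $0<\eta<\min_K\Phi$. Let $[\alpha,\beta]$ be the closure of the component of $\{\Phi>\eta\}$ containing $K$, and put $(\Phi^*,J^*)=(\Phi-\eta,J)$. An end of $[\alpha,\beta]$ lying in $I$ satisfies (C1). Any other end satisfies (C2), by \eqref{end}.
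\end{proof}

\subsection{The filling principle}
Fix a cohesive interval $[\alpha,\beta]$. Let $L^-$ be a short closed vertical segment centred at $\alpha$ in case (C1), and a short closed arc of $\partial\Omega$ around $\alpha$ in case (C2). Define $L^+$ at $\beta$ in the same way. Both are Lipschitz graphs over the $y$-axis. A ray is \emph{full} if it meets $L^-$ and $L^+$.

A \emph{channel} is a nonempty open convex set $Q\subset H\cap\Omega$ bounded by two segments from $L^-$ to $L^+$ and by the parts of $L^\pm$ between them. The segments are its \emph{walls}. The open subarcs $\Gamma^\pm\subset L^\pm$ between the walls are its \emph{gates}. One gate may be empty. We write $Q_k\to[\alpha,\beta]$ if both walls converge to $[\alpha,\beta]$.

\begin{proposition}\label{one}
Let $Q_k\to[\alpha,\beta]$ be channels, and assume one of the following.
\begin{enumerate}
\item[(a)] The walls of $Q_k$ lie on rays.
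\item[(b)] We are in Situation (II), and every regular ray with an interior point on a gate stays, between $L^-$ and $L^+$, within distance $o(|Q_k|)$ of $Q_k$, uniformly over these rays.
\end{enumerate}
Then, for large $k$, a full ray meets a gate of $Q_k$.
\end{proposition}
\begin{proof}
Suppose that this fails along a subsequence. In case (a), rays through the gates stay in $\overline{Q}_k$ between $L^-$ and $L^+$, by (R1). So in both cases the relevant parts of the rays lie in a set $Q_k'\supset Q_k$ that shrinks to $[\alpha,\beta]$ and satisfies $|Q'_k\setminus Q_k|=o(|Q_k|)$.

Normalize $J^*(\alpha)=1$, and put $\kappa=(J^*)'$ and $x_0=(\alpha+\beta)/2$. The constant $c\in(0,(\beta-\alpha)/4)$ below is small and independent of $k$.

\emph{Step 1. The rays through the left gate.} We claim that, for large $k$, a.e. $p\in\Gamma_k^-$ lies on a regular ray $R$ with $J_R(p)>0$ whose flux vanishes at its terminal point.

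In case (C1), take $c$ so small that the disc $B$ of radius $2c$ about $\alpha$ lies in $\Omega$, its horizontal diameter lies inside $R_0$, and $f_k>0$ on $B\cap H$ for large $k$. Almost every $p\in\Gamma_k^-$ is then an interior point of a regular ray. This ray stays in $H$ while it is in $B$. Its flux increases there, so it cannot terminate in $B$. By (R1) and (R2), its direction tends to $(1,0)$ uniformly in $p$. Thus it reaches the line $x=\alpha+c$. Since it is not full, it terminates in $\Omega$, with zero flux.

In case (C2) we have $h>0$ on the gate, and the ends of the gate are ends of the rays containing the walls. The mass on the gate must be transported out of its closure. By (R1), it cannot move along $\partial\Omega$ past the ends of the gate. So a.e. $p\in\Gamma_k^-$ is the initial point of a ray meeting $\Omega$. By Proposition \ref{dis}(1), for a.e. $p$ this ray is regular and $J_R(p)>0$. It terminates in $\Omega$ or on the closure of the left gate. In both cases Proposition \ref{dis}(2) and $\Phi_R\ge0$ show that the terminal flux is zero. This proves the claim.

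Index these rays by the ordinate $y$ of $p$, and let $R_y$ be the part of the ray after $p$. Multiply $(\Phi_R,J_R)$ by a constant to obtain $(\Phi_y,J_y)$ with $J_y(p)=|e_R\cdot\nu|/|\nu_1|$. By Proposition \ref{dis}(1), the area of the part of a Borel set $E$ covered by these segments is
\begin{equation}\label{area}
\int dy\int_{R_y\cap E}J_y\,d\cH^1 .
\end{equation}
For large $k$ we also have
\begin{equation}\label{inflow}
\Phi_y(p)\ge\Phi^*(\alpha).
\end{equation}
In case (C1) the right side is zero. In case (C2) the left side is $-h(p)/\nu_1(p)$, which tends to $\lambda(\alpha)$.

\emph{Step 2. These rays spread at least as fast as $J^*$.} Call $R_y$ \emph{short} if it does not reach the line $x=\alpha+c$. Let $Y_k$ be the set of $y$ such that $R_y$ does not reach the line $x=x_0+c$. For the rays that are not short, the direction tends uniformly to $(1,0)$, so $J_y(p)=1+o(1)$. We claim that there is $c_1>0$ such that these rays satisfy, for large $k$,
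\begin{equation}\label{spread}
J_y'\ge\kappa-o(1)\ \text{ uniformly in }y,\qquad\text{and}\qquad J_y'\ge\kappa+c_1\ \text{ if }y\in Y_k .
\end{equation}

The slopes $J_y'$ are bounded below, since $J_y\ge0$. Take any sequence of such rays, with $k\to\infty$, whose slopes converge to some $\kappa'\le\kappa$. Along a subsequence, their terminal points tend to some $b\in[\alpha+c,\beta]$, and $(\Phi_y,J_y)$ tends to a profile $(\Phi,J)$ on $[\alpha,b]$. By Step 1 and \eqref{inflow},
\[
J(x)=1+\kappa'(x-\alpha),\qquad\Phi(\alpha)\ge\Phi^*(\alpha),\qquad\Phi(b)=0 .
\]
By \eqref{cmp}, the function $G=\Phi-\Phi^*J/J^*$ has derivative $(\kappa-\kappa')\Phi^*/(J^*)^2\ge0$. Since $G(\alpha)\ge0\ge G(b)$, it vanishes identically. Hence $\kappa'=\kappa$ and $\Phi^*(b)=0$, which forces $b=\beta$. This proves both parts of \eqref{spread}.

Short rays occur only in case (C2). Their flux drops from at least $\Phi^*(\alpha)>0$ to zero, so $\int_{R_y}J_y\,d\cH^1\ge\Phi^*(\alpha)/M$. In that case we take $c$ so small that $c+|\kappa|c^2/2<\Phi^*(\alpha)/(2M)$. Together with \eqref{spread}, this gives $c_2>0$ such that all the rays $R_y$ satisfy
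\begin{equation}\label{perray}
\int_{R_y\cap\{x<\alpha+c\}}J_y\,d\cH^1\ge c+\frac{\kappa c^2}{2}+c_2\,1_{Y_k}(y)-o(1).
\end{equation}

\emph{Step 3. Comparison of areas.} Let $w_k(x)$ be the signed vertical distance from the line of the lower wall to that of the upper wall. Along a subsequence, $w_k/|Q_k|$ converges to an affine function $w\ge0$ on $[\alpha,\beta]$ with integral one. Since $L^-$ is a Lipschitz graph and the slopes of the walls tend to zero, the height of $\Gamma_k^-$ is $(w(\alpha)+o(1))|Q_k|$.

Integrate \eqref{perray} in $y$ and compare, by \eqref{area}, with the area of $Q_k'\cap\{x<\alpha+c\}$. In the limit,
\[
cw(\alpha)+\frac{w'c^2}{2}\ge w(\alpha)\Big(c+\frac{\kappa c^2}{2}\Big)+c_2\limsup_k\frac{\cL^1(Y_k)}{|Q_k|}.
\]
So the constant $D=w'J^*-w(J^*)'$ is nonnegative, and if $D=0$ then $\cL^1(Y_k)=o(|Q_k|)$.

The same argument applies to the rays through the right gate, followed backwards: reflect $x$ and change the signs of the data and the potentials. It gives $D\le0$. Therefore $D=0$, $w=w(\alpha)J^*$ and $\cL^1(Y_k)=o(|Q_k|)$.

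Now let $E=\{|x-x_0|<c\}$. By \eqref{area} and \eqref{spread}, the rays $R_y$ with $y\notin Y_k$ cover in $E$ an area of at least
\[
|Q_k|\Big(w(\alpha)\int_{x_0-c}^{x_0+c}J^*\,dx-o(1)\Big)=(1-o(1))\,|Q_k'\cap E| .
\]
The same is true of the rays through the right gate. For large $k$ the two families thus share a ray. This ray is full, which is a contradiction.
\end{proof}

\begin{corollary}\label{fill}
Let $Q_k\to[\alpha,\beta]$ be channels whose walls lie on rays. For large $k$, every point of $Q_k$ lies on a full ray.
\end{corollary}
\begin{proof}
Suppose that, along a subsequence, some $z_k\in Q_k$ lies on no full ray. The full rays between the walls are ordered by (R1), and their parts between $L^-$ and $L^+$ form a compact family by (R2). So there is a highest one below $z_k$ and a lowest one above $z_k$. These two rays bound a channel whose gates meet no full ray, contrary to Proposition \ref{one}.
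\end{proof}

\subsection{One-sided limits}
We now work in Situation (I) and show that all limit profiles from one side agree.

\begin{proposition}\label{uniq}
Let $I_1$ be a cell of a limit profile $(\Phi_1,J_1)$.
\begin{enumerate}
\item For each $x\in I_1$ there is $r>0$ such that every $z\in H$ with $|z-x|<r$ lies on a ray, at distance at least $r$ from its ends.
\item Let $(\Phi_2,J_2)$ be a limit profile whose interval has an interior point in $I_1$. Then it is defined on all of $I_1$, and there it is a constant multiple of $(\Phi_1,J_1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1.} Write $I_1=(a_1,b_1)$. Let $R_k$ be the rays defining the first profile, and let $[\alpha,\beta]\subset\overline I_1$ be given by Lemma \ref{coh}. The ray $R_0$ is full, and so is $R_k$ for large $k$. By Corollary \ref{fill}, we can fix $k$ so that the channel between them is covered by full rays. Each point of $(\alpha,\beta)$ has a neighbourhood whose part in $H$ lies in this channel. The intervals $(\alpha,\beta)$ exhaust $I_1$, so (1) follows.

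It also follows that the rays defining the second profile are eventually full, for every sufficiently large $[\alpha,\beta]$ as above. Hence the second profile is defined on $\overline I_1$. If $\Phi_1(a_1)>0$, then $\alpha=a_1$ and full rays start on $\partial\Omega$. Thus \eqref{end} gives
\begin{equation}\label{same}
\Phi_1(a_1)>0\quad\Longrightarrow\quad\Phi_i(a_1)=\lambda(a_1)J_i(a_1)\ \text{ for }i=1,2,
\end{equation}
and likewise at $b_1$.

\emph{Step 2.} The function $\Phi_2$ does not vanish identically on $I_1$. Otherwise $f_0=0$ a.e. on $I_1$ and $\Phi_1$ is a positive constant. Then \eqref{same} makes $J_2$ vanish at both $a_1$ and $b_1$, which is impossible.

So a cell $I_2=(a_2,b_2)$ of the second profile meets $I_1$. Step 1 applies with the two profiles exchanged, and both are defined on $I=I_1\cup I_2$. We show that they are proportional on $I$. By symmetry we may assume that $J_2/J_1$ is nonincreasing. Then $G=\Phi_2-\Phi_1J_2/J_1$ is nondecreasing on $I$, by \eqref{cmp}.

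If $\Phi_1(a_1)=0$, then $\Phi_1/J_1\to0$ at $a_1$, so $G(a_1+)=\Phi_2(a_1)\ge0$. If $\Phi_1(a_1)>0$, then $G(a_1+)=0$ by \eqref{same}.

If $\Phi_2(b_2)=0$, then $G(b_2-)\le0$. If $\Phi_2(b_2)>0$, then $J_2(b_2)>0$, and also $J_1(b_2)>0$ because $J_2/J_1$ is nonincreasing. The analogue of \eqref{same} then gives $G(b_2-)=0$.

Since $a_1<b_2$, we conclude that $G=0$ on $(a_1,b_2)\supset I_1\cap I_2$. By \eqref{cmp}, $J_2/J_1$ is constant, and then $G=0$ on all of $I$.
\end{proof}

We can now prove the first main theorem.

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be open, bounded and convex, and let $\mu$ be admissible. In $\Omega$, the optimal flow $v$ of \eqref{B} is a locally bounded vector field. Its precise representative is defined at every $z\in\Omega$ and has the following properties.
\begin{enumerate}
\item If $z$ is not an interior point of a ray, then $v$ is continuous at $z$ and $v(z)=0$.
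\item If $z$ is an interior point of a ray $R$, then $v$ has limits $\sigma^+(z)e_R$ and $\sigma^-(z)e_R$ at $z$ from the two open half-planes determined by $R$. The functions $\sigma^\pm$ are continuous along $R$, and $v$ is continuous at $z$ if and only if $\sigma^+(z)=\sigma^-(z)$.
\item For every compact $K\subset\Omega$ and every $\eps>0$, only finitely many rays have an interior point in $K$ at which $|\sigma^+-\sigma^-|\ge\eps$.
\end{enumerate}
In particular, $v$ and $\sigma$ are continuous at every point of $\Omega$ outside at most countably many rays.
\end{theorem}
\begin{proof}
We first use the density from Proposition \ref{dis}(3), and we take all limits outside the null set formed by the rays that are not regular. Lemma \ref{bound} gives local boundedness.

Suppose that $z_k\to z\in\Omega$ and $\sigma(z_k)\ge\eps>0$. By Lemma \ref{bound}, the points $z_k$ lie on regular rays and stay away from their ends. By (R2), $z$ is an interior point of a ray. So $v$ tends to zero at all other points.

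Let $x$ be an interior point of $R_0$, and consider Situation (I). If $x$ lies in no cell of a limit profile, the same reasoning shows that $v$ tends to zero at $x$ from $H$. Otherwise let $x$ lie in a cell of $(\Phi_1,J_1)$, and let $z_k\to x$ with $z_k\in H$. By Proposition \ref{uniq}(1), every subsequence of the rays through $z_k$ yields a limit profile defined around $x$. By Proposition \ref{uniq}(2),
\begin{equation}\label{trace}
v(z_k)\to\sigma^+(x)e_{R_0},\qquad\text{where }\ \sigma^+(x)=\frac{\Phi_1(x)}{J_1(x)} .
\end{equation}
The lower side is treated by reflection. Since these limits exist at every interior point of $R_0$, they depend continuously on that point.

It follows that the means of $v$ over shrinking discs converge everywhere. The limit is $\frac12(\sigma^++\sigma^-)e_R$ at interior points of rays and zero elsewhere. This representative has the same limits as above, now with no exceptional set. This proves (1) and (2).

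If (3) fails, there are points $z_k\to z\in K$ on distinct rays, with jumps of size at least $\eps$. By (1), $z$ is an interior point of a ray $R$. A subsequence of $z_k$ lies in one of the open half-planes determined by $R$. This contradicts the existence of the limit of $v$ at $z$ from that half-plane.
\end{proof}

A ray on which $\sigma^+\not\equiv\sigma^-$ will be called a \emph{jump ray}. For the least gradient problem we obtain the following.

\begin{theorem}\label{thmLGP}
Let $F\in C^1(\oO,\R^2)$ and $g\in C^1(\R^2)$. Problem \eqref{LGP} has at most one solution $u$, and it has one if $\Omega$ is strictly convex. The solution is locally Lipschitz in $\Omega$. Outside at most countably many non-crossing segments, $u$ is differentiable and $\nabla u$ is continuous. Along these segments $\nabla u$ has continuous one-sided limits.
\end{theorem}
\begin{proof}
If $\Omega$ is strictly convex, then $|v|(\partial\Omega)=0$ by \eqref{vgamma}. The assertions now follow from Proposition \ref{equiv}, Proposition \ref{dis}(3) and Theorem \ref{main}.
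\end{proof}

Theorem \ref{thmLGP} applies in particular to area-minimizing graphs in the Heisenberg group. Boundary sources produce jumps easily, as a classical example shows.

\begin{example}
Let $\Omega$ be the unit disc, $F=0$ and $g=x^2-y^2$. The solution is $u=(2x^2-1)_+-(2y^2-1)_+$. Its gradient jumps across the four sides of the inscribed square on which $u=0$.
\end{example}

\section{Necessary and sufficient conditions for continuity in Monge's problem}\label{s4}
In this section $h=0$, and $f\in C(\oO)$ has zero mean. The flux of every limit profile then vanishes at both ends of its interval. By \eqref{trace}, the components of $\{\sigma^+>0\}$ on a ray $R_0$ are exactly the cells of the limit profiles from above. The same holds for $\sigma^-$ and the limit profiles from below.

\begin{lemma}\label{sign}
Every jump ray $R_0$ has an interior point $t_0$ at which exactly one of $\sigma^+$, $\sigma^-$ vanishes. Moreover, it has interior points $t_1<t_2<t_0<t_3<t_4$ with $f(t_1),f(t_3)>0$ and $f(t_2),f(t_4)<0$.
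\end{lemma}
\begin{proof}
Suppose that $\{\sigma^+>0\}=\{\sigma^->0\}$. On each component of this set we have two profiles, one from each side, whose fluxes vanish at both ends. The monotone function in \eqref{cmp} tends to zero at both ends, so it vanishes. Hence $\sigma^+\equiv\sigma^-$, a contradiction. We may thus assume that $\sigma^+(t_0)>0=\sigma^-(t_0)$ for some $t_0$.

Next, $\sigma^-(t)>0$ at every interior point $t$ with $f(t)\ne0$. Suppose for instance that $f>0$ on a small disc of radius $3r$ about $t$. Take interior points of regular rays that converge to $t-r$ from below. The flux increases along these rays in the disc, so they continue for a length of at least $2r$. They yield a limit profile with $\Phi(t)>0$. The case $f(t)<0$ is symmetric.

The flux of the upper profile is positive at $t_0$ and vanishes at the ends of its cell. So there are $t_1<t_0<t_4$ with $f(t_1)>0>f(t_4)$. Both points lie in cells of lower profiles, and these cells do not contain $t_0$. The flux must return to zero at the right end of the first cell, which gives $t_2$. It must rise from zero at the left end of the second cell, which gives $t_3$.
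\end{proof}

Let $\rho_0,\rho_1\in C(\oO)$ be positive and have equal integrals, and put $f=\rho_0-\rho_1$. For an interior point $z$ of a regular ray $R=[p,q]$, define $T(z)\in R$ by
\[
\int_{[p,T(z)]}\rho_1J_R\,d\cH^1=\int_{[p,z]}\rho_0J_R\,d\cH^1 .
\]
Elsewhere put $T(z)=z$. Since $\Phi_R\ge0$, we have $T(z)\in[z,q]$ and
\begin{equation}\label{T}
\int_{[z,T(z)]}\rho_1J_R\,d\cH^1=\Phi_R(z).
\end{equation}
By Proposition \ref{dis}, $T$ pushes $\rho_0$ forward to $\rho_1$, and by \eqref{slope} it minimizes $\int|T(z)-z|\rho_0\,dz$ among all such maps. This is the monotone optimal map.

\begin{theorem}\label{thmMonge}
The precise representative of $T$ is continuous at every point of $\Omega$ outside the at most countably many jump rays. It has one-sided limits at their interior points. Moreover, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is continuous in $\Omega$;
\item $T$ is continuous in $\Omega$;
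\item some optimal map from $\rho_0$ to $\rho_1$ is continuous in $\Omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1.} Since $J_R$ is affine and nonnegative, \eqref{T} gives $|T(z)-z|\le2\sigma(z)/\min\rho_1$ almost everywhere. Thus $T(z)-z$ tends to zero wherever $\sigma$ does, including in the one-sided sense.

Let $x$ be an interior point of $R_0$ with $\sigma^+(x)>0$. Passing to the limit in \eqref{T}, we see that every cluster value $t$ of $T$ at $x$ from above satisfies
\[
\int_x^t\rho_1(s)\frac{J(s)}{J(x)}\,ds=\sigma^+(x),
\]
where $J$ belongs to a limit profile and is positive on $[x,t)$. By Proposition \ref{uniq}, $J/J(x)$ does not depend on the limit profile. So $t$ is unique, and the one-sided limit exists.

On the cell we have $J'/J=(f-(\sigma^+)')/\sigma^+$. Hence the limit is determined by the function $\sigma^+$, and the two one-sided limits agree unless $R_0$ is a jump ray. Passing to the precise representative as in Theorem \ref{main}, we obtain the first assertions and the implication (1)$\Rightarrow$(2). Clearly (2) implies (3).

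\emph{Step 2.} Let $S$ be a continuous optimal map, and suppose that $R_0$ is a jump ray. By Lemma \ref{sign}, we may assume that $\sigma^+(t_0)>0=\sigma^-(t_0)$. By continuity, \eqref{slope} holds with $w=S(z)$ for every $z\in\Omega$. So $S$ moves points forward along their rays and fixes all other points.

By Proposition \ref{dis}(1), $S$ pushes $\rho_0J_R\,\cH^1\res R$ forward to $\rho_1J_R\,\cH^1\res R$ for $m$-a.e. $R$. We use only such rays. Since $S$ is continuous and bounded, this property passes to their limit profiles. For such a profile on $[a,b]\ni t_0$, we get
\begin{equation}\label{cross}
\Phi(t_0)=\int_a^{t_0}(\rho_0-\rho_1)J\,dx=\int_{\{x:\ a<x<t_0<S(x)\}}\rho_0J\,dx .
\end{equation}

Apply this to a limit profile from above. Since $\sigma^+(t_0)>0$, there is an interior point $t$ of $R_0$ with $t<t_0<S(t)$. All points near $t$ are moved by $S$, so almost all of them lie on the rays we are using. Let such points tend to $t$ from below. We obtain a limit profile from below whose interval contains $[t,S(t)]$. For this profile the right side of \eqref{cross} is positive, by the continuity of $S$. Hence $\sigma^-(t_0)>0$, a contradiction. So (3) implies (1).
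\end{proof}

We next show that the sign pattern of Lemma \ref{sign} does produce jumps. In the example, one long family of parallel rays lies on one side of a line, and two shorter fans lie on the other side.

\begin{example}\label{ex}
Let $t_1<t_2<t_3<t_4$ be points of $\Omega$ on the $x$-axis, and put $t_0=(t_2+t_3)/2$. Choose real numbers $p,q$ with $\oO\subset\{p<x<q\}$, and a small $r>0$. Let $\theta_i\in C(\R)$ be positive on $(t_i-r,t_i+r)$ and zero elsewhere. Put $\psi_1=\theta_1-\theta_2$ and $\psi_2=\theta_3-\theta_4$. After multiplying the $\theta_i$ by positive constants, we have
\[
\int\psi_1(x)(x-p)\,dx=\int\psi_2(x)(q-x)\,dx=0,\qquad\int\psi_1\,dx=1=-\int\psi_2\,dx .
\]
This is possible because the first two conditions imply $\int\psi_1>0>\int\psi_2$. The functions
\[
\Psi_0(x)=\int_{-\infty}^x(\psi_1+\psi_2)\,ds,\qquad\Psi_1(x)=\int_{-\infty}^x\psi_1(s)(s-p)\,ds,\qquad\Psi_2(x)=\int_{-\infty}^x\psi_2(s)(q-s)\,ds
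\]
are positive on $I_0=(t_1-r,t_4+r)$, $I_1=(t_1-r,t_2+r)$ and $I_2=(t_3-r,t_4+r)$ respectively, and vanish elsewhere.

Put $X_1(z)=p+|z-p|$ and $X_2(z)=q-|z-q|$, so that $X_2\le X_1$. Let $\vartheta_1$ and $\vartheta_2$ be the angles that $z-p$ and $q-z$ make with the positive $x$-axis. Let $\chi(s)=(1-|s|/\delta)_+$ with $\delta>0$ small. Define
\[
v=\begin{cases}\chi(y)\Psi_0(x)\,(1,0),&y>0,\\[3pt]
\chi(\vartheta_1)\dfrac{\Psi_1(X_1)}{|z-p|}\nabla X_1+\chi(\vartheta_2)\dfrac{\Psi_2(X_2)}{|z-q|}\nabla X_2,&y<0.\end{cases}
\]
This field is compactly supported in $\Omega$ and is tangent to the axis from both sides. Its divergence is
\[
f_*=\begin{cases}\chi(y)\big(\psi_1(x)+\psi_2(x)\big),&y\ge0,\\
\chi(\vartheta_1)\psi_1(X_1)+\chi(\vartheta_2)\psi_2(X_2),&y\le0.\end{cases}
\]
The function $f_*$ is continuous. It is positive only near $t_1$ and $t_3$, and negative only near $t_2$ and $t_4$.

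Let $\phi_*=x$ for $y\ge0$ and $\phi_*=\max\{X_2,\min\{X_1,t_0\}\}$ for $y\le0$. This function is $1$-Lipschitz on $\oO$, and $v=|v|\nabla\phi_*$. So $\int|v|=-\int\phi_*f_*$, and $v$ is the optimal flow. At $t_0$ the transport density tends to $1$ from above and to $0$ from below.
\end{example}

The function $f_*$ is not smooth and vanishes on a large set. The filling principle shows that neither feature matters.

\begin{proposition}\label{stable}
There is $\eps>0$ such that every $f\in C(\oO)$ of zero mean with $\sup|f-f_*|<\eps$ has a jump ray.
\end{proposition}
\begin{proof}
Suppose that $f_k\to f_*$ uniformly and that the transport densities $\sigma_k$ are continuous in $\Omega$. Along a subsequence, the potentials $\phi_k$ converge to a potential $\phi$ of $f_*$, and the optimal plans converge to an optimal plan. By \eqref{vgamma} and the uniqueness of the flow, $\sigma_k\rightharpoonup|v|$ in $\Omega$, with $v$ as in Example \ref{ex}.

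Since $\int\nabla\phi\cdot v=\int|v|$, the function $\phi$ has slope one along the horizontal and radial segments that make up $\{v\ne0\}$. By continuity, it also has a ray $R_0$ containing $I_0$. We are in Situation (II), with $f_0=\psi_1+\psi_2$.

\emph{Step 1.} We claim that if the interval of a limit profile has an interior point in $I_i$, $i=1,2$, then it contains $I_i$. We treat $I_1$, the other case being symmetric.

Apply Lemma \ref{coh} to the profile $(\Psi_1,x-p)$. It gives cohesive intervals $[\alpha,\beta]$ exhausting $I_1$. Fix one of them. It suffices to show that points $z_k$ converging to a point of $(\alpha,\beta)$ lie on full rays for large $k$.

If $L^\pm$ are short enough, each $z\in L^-\cup L^+$ is an interior point of a ray of $\phi$. The line $\ell_z$ of this ray is horizontal when $z$ is above the axis, and passes through $p$ otherwise. For large $k$, the function $f_k$ is positive in a fixed neighbourhood of $L^-$ and negative in a fixed neighbourhood of $L^+$. So the regular rays of $\phi_k$ with an interior point $z\in L^\pm$ have lengths bounded below. By (R1) and (R2), they make angles of at most $\eps_k$ with $\ell_z$, where $\eps_k\to0$ does not depend on $z$.

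Choose $\delta_k\to0$ so slowly that $\eps_k$ and the ordinate of $z_k$ are both $o(\delta_k)$. The lines $\ell_z$ through $(\alpha,\delta_k)$ and $(\alpha,2\delta_k)$ bound a channel of area comparable to $\delta_k$. It satisfies assumption (b) of Proposition \ref{one}. So there is a full ray above the axis, at a distance comparable to $\delta_k$ between $L^-$ and $L^+$. Using $-\delta_k$ and $-2\delta_k$, we find another one below the axis. The point $z_k$ lies in the channel between these two rays, and Corollary \ref{fill} proves the claim.

\emph{Step 2.} Fix a small disc about $t_0$. By weak convergence, for large $k$ the continuous function $\sigma_k$ takes in this disc values both above and below $1/2$. Hence there are points $z_k\to t_0$ on regular rays $R_k$ with
\[
\Phi_{R_k}(z_k)/J_{R_k}(z_k)\to1/2 .
\]
By Lemma \ref{bound}, (R1) and (R2), these rays yield a limit profile $(\Phi,J)$ on an interval around $t_0$, with $\Phi(t_0)/J(t_0)=1/2$.

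The flux $\Phi$ vanishes at both ends of this interval, and $f_0=0$ outside $I_1\cup I_2$. So the interval has interior points in both $I_1$ and $I_2$. By Step 1 it contains both, and therefore $\int_\R f_0J\,dx=0$. We also have $\int f_0\,dx=0$ and $\int xf_0\,dx=-\int\Psi_0\,dx<0$. Thus the affine function $J$ is constant. But then $\Phi(t_0)/J(t_0)=\int\psi_1\,dx=1$, a contradiction.
\end{proof}

We arrive at the second main theorem.

\begin{theorem}\label{iff}
Let $P$ and $N$ be disjoint nonempty open subsets of $\Omega$. Let $\mathcal F$ be the set of $f\in C(\oO)$ of zero mean with $\{f>0\}\cap\Omega=P$ and $\{f<0\}\cap\Omega=N$. The following are equivalent.
\begin{enumerate}
\item No line contains four points that belong, in their order on the line, to $P,N,P,N$.
\item The transport density of every $f\in\mathcal F$ is continuous in $\Omega$.
\item For all positive $\rho_0,\rho_1\in C(\oO)$ with $\rho_0-\rho_1\in\mathcal F$, there is an optimal map that is continuous in $\Omega$.
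\end{enumerate}
In particular, (2) and (3) hold if $P$ or $N$ is convex, or if a line separates them.
\end{theorem}
\begin{proof}
Conditions (2) and (3) are equivalent by Theorem \ref{thmMonge}. By Theorem \ref{main} and Lemma \ref{sign}, (1) implies (2).

If (1) fails, construct $f_*$ from the four points in question. For small $r$ and $\delta$ we have $\{f_*>0\}\subset P$ and $\{f_*<0\}\subset N$. For a suitable $C>0$, the function $\tilde f=\dist(\cdot,\R^2\setminus P)-C\dist(\cdot,\R^2\setminus N)$ belongs to $\mathcal F$. Then $f_*+s\tilde f\in\mathcal F$ for all $s>0$. For small $s$ it has a jump ray, by Proposition \ref{stable}.
\end{proof}

\begin{corollary}\label{poly}
On every bounded convex planar domain there is a polynomial $\rho_0>0$, with the same integral as $\rho_1\equiv1$, such that the transport density is discontinuous and no optimal map from $\rho_0$ to $\rho_1$ is continuous. One can take $\rho_0$ arbitrarily close to $1$ in any $C^k$ norm. The same holds on $\Omega\times(0,1)^{n-2}\subset\R^n$ for every $n\ge3$.
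\end{corollary}
\begin{proof}
By the Weierstrass theorem and Proposition \ref{stable}, some polynomial $f$ of zero mean has a jump ray. Take $\rho_0=1+sf$ with $s>0$ small, and apply Theorem \ref{thmMonge}.

For $n\ge3$, let the data be independent of the new variables. The flow $(v,0)$ and the potential $\phi$ remain optimal, since their values agree. The transport density is unique \cite{Amb,FM}, so it is discontinuous. By \eqref{slope}, any optimal map preserves the new variables, and for almost every value of them it restricts to an optimal planar map. Hence it cannot be continuous.
\end{proof}

\begin{remark}
The number of jump rays can be infinite. Choose discs $B_j\subset\Omega$ of radii $r_j$ with $\dist(B_i,B_j)\ge r_i+r_j$ for $i\neq j$. In each $B_j$ place a copy of Example \ref{ex}, normalized so that its source is bounded by $2^{-j}$. The total source is continuous. The potentials, normalized to vanish at the centres, form a $1$-Lipschitz function on $\bigcup_jB_j$, which extends to $\oO$. So the sum of the flows is optimal, and it jumps in each disc. If the axes of the copies have different directions, these jumps lie on different rays.
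\end{remark}

\end{document}
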